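\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Sobolev inequalities with jointly concave weights]
{An elementary proof of the Sobolev inequalities with jointly concave weights on convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the inequalities
\[
\Big(\int_E|u|^q\,\omega\,dx\Big)^{1/q}\le K_0\Big(\int_E|\nabla u|^p\,\sigma\,dx\Big)^{1/p},
\qquad u\in C_0^\infty(\R^n),
\]
of Balogh, Guti\'errez and Krist\'aly, with the same constants. Here $E$ is an open convex
cone and the weights $\omega,\sigma$ satisfy a joint concavity condition. We parametrize two
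densities over the unit cube by their conditional quantiles and differentiate one substitution
inequality. The proof needs no optimal transport, no Monge--Amp\`ere equation and no integration
by parts, and it covers all the exponents at once. We also make explicit a monotonicity property
that the original proof uses tacitly. It is automatic for locally Lipschitz weights, and we show
that the original statements are false without it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several classical inequalities, among them the sharp Sobolev inequality and the isoperimetric
inequality in a convex cone, are instances of the two-weight estimate
\begin{equation}\label{WSI}\tag{WSI}
\Big(\int_E|u|^q\,\omega\,dx\Big)^{1/q}\le K_0\Big(\int_E|\nabla u|^p\,\sigma\,dx\Big)^{1/p}
\quad\text{for all }u\in C_0^\infty(\R^n).
\end{equation}
Balogh, Guti\'errez and Krist\'aly \cite{BGK} obtained \eqref{WSI} on open convex cones $E$, with an
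explicit constant, under a joint concavity condition on $\omega$ and $\sigma$. The aim of this paper is
to derive their result from one-variable calculus.

For equal weights, a number of methods are available. Cabr\'e, Ros-Oton and Serra \cite{CRS} proved the
isoperimetric case by the ABP method, and Milman and Rotem \cite{MR} treated it by Brunn--Minkowski type
inequalities. The optimal transport argument of Cordero-Erausquin, Nazaret and Villani \cite{CNV} was
extended to weighted cones by Nguyen \cite{Nguyen} and by Ciraolo, Figalli and Roncoroni \cite{CFR}.

For different weights under the joint concavity condition, the proofs known to us are the one in
\cite{BGK} and its extension to three weights by Balogh, Don and Krist\'aly \cite{BDK}. Both follow
\cite{CNV}. They rest on Brenier's theorem, on Alexandrov's theorem about second derivatives of convex
functions, and on McCann's almost everywhere Monge--Amp\`ere equation. They also require an integration
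by parts, up to $\partial E$, against a vector field that is only locally of bounded variation. In
\cite[Proposition 2.1]{BDK} this step takes three successive approximations. We use none of these tools.
Apart from Fubini's theorem and the convergence theorems for integrals, we need only Lebesgue's
differentiation theorems on the real line and the AM-GM and H\"older inequalities.

Let us fix the setting. Throughout, $n\ge2$ and $E\subseteq\R^n$ is a nonempty open convex cone, so that
\begin{equation}\label{cone}
x+ty\in E\quad\text{for all }x,y\in E,\ t\ge0.
\end{equation}
The weights $\omega,\sigma:E\to(0,\infty)$ are continuous, differentiable a.e., and integrable on bounded
subsets of $E$. The exponents satisfy
\begin{equation}\label{exponents}
1\le p\le q<\infty,\qquad \frac1N:=\frac1p-\frac1q\le\frac1n,
\end{equation}
where $N=\infty$ if $p=q$. We write $p'$ for the conjugate exponent of $p$, with $1/p'=0$ if $p=1$.
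In \cite{BGK} the number $N$ is called $n_a$, the weights are homogeneous of degrees $\tau$ and $\alpha$,
and $q=p(\tau+n)/(\alpha+n-p)$. The restrictions imposed there on $\tau$ and $\alpha$ amount to
\eqref{exponents}. We shall not need homogeneity.

In terms of the functions
\[
\rho=\omega^{1/p'}\sigma^{1/p},\qquad h=\omega^{-1/q}\sigma^{1/p},
\]
the two structural conditions of \cite{BGK} read as follows.
\begin{itemize}
\item[\textbf{C-0}:] $N>n$, and there is $C_0>0$ such that
\[
\Big(\frac{h(y)}{h(x)}\Big)^{1/(1-n/N)}\le C_0\,\frac{\nabla\rho(x)}{\rho(x)}\cdot y
\quad\text{for a.e. }x\in E\text{ and all }y\in E.
\]
\item[\textbf{C-1}:] $N=n$, $C_1:=\sup_E 1/h<\infty$, and $\nabla\rho(x)\cdot y\ge0$ for a.e. $x\in E$
and all $y\in E$.
\end{itemize}
Under \textbf{C-0} we set $\tilde C_0=\max\{C_0(1-n/N),\,1/N\}$.

Either condition gives $\nabla\rho\cdot y\ge0$ a.e. for every $y\in E$. We require that this also hold in
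the sense of distributions, that is,
\begin{equation}\label{M}\tag{M}
\rho(x+y)\ge\rho(x)\quad\text{for all }x,y\in E.
\end{equation}
This is no extra assumption if the weights are locally Lipschitz, or more generally if
$\rho\in W^{1,1}_{\rm loc}(E)$. Indeed, $\rho$ is then absolutely continuous, hence nondecreasing, on
almost every segment in $E$ of direction $y$, and \eqref{M} follows by continuity.

Property \eqref{M} is not listed among the hypotheses of \cite{BGK}, but it is implicit in the proof.
There the pointwise divergence of $\rho\nabla\phi$, with $\phi$ convex and $\nabla\phi\in E$, is bounded by
the distributional divergence, and for affine $\phi$ such a bound already yields \eqref{M}. Moreover,
Proposition \ref{prop:cantor} shows that every part of the next two theorems becomes false if \eqref{M}
is omitted. With this necessary clarification, they are Theorems 1.1 and 1.2 of \cite{BGK}.

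\begin{theorem}\label{thm1}
Let $p>1$, and let $E,\omega,\sigma,q$ be as above and satisfy \eqref{M}. Denote by $\mathcal V$ the set of
nonnegative $v\in C_0^\infty(\R^n)$ with $\int_Ev\,dy=1$.
\begin{itemize}
\item[{\rm(i)}] Under {\rm\textbf{C-0}}, inequality \eqref{WSI} holds with
\[
K_0=\tilde C_0\,q\Big(\frac1{p'}+\frac1q\Big)\inf_{v\in\mathcal V}
\frac{\big(\int_Ev\,|y|^{p'}dy\big)^{1/p'}}{\int_Ev^{1-1/N}\,\omega^{-1/q}\sigma^{1/p}\,dy}.
\]
\item[{\rm(ii)}] Under {\rm\textbf{C-1}}, inequality \eqref{WSI} holds with
\[
K_0=\frac{C_1}{n}\,q\Big(\frac1{p'}+\frac1q\Big)\inf_{v\in\mathcal V}
\frac{\big(\int_Ev\,|y|^{p'}dy\big)^{1/p'}}{\int_Ev^{1-1/n}\,dy}.
\]
\end{itemize}
\end{theorem}

The same proof gives the isoperimetric case. Let $B$ be the closed unit ball, and for
$u\in BV_{\rm loc}(E)$ let $V_\sigma(u,E)=\int_E\sigma\,d|Du|$ be the $\sigma$-variation of $u$.

\begin{theorem}\label{thm2}
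Let $p=1$, and let $E,\omega,\sigma,q$ be as above and satisfy \eqref{M}.
\begin{itemize}
\item[{\rm(i)}] Under {\rm\textbf{C-0}}, inequality \eqref{WSI} holds with
\[
K_0=\tilde C_0\,\frac{\big(\int_{B\cap E}\omega\,dy\big)^{1-1/N}}{\int_{B\cap E}\sigma\,dy}.
\]
\item[{\rm(ii)}] Under {\rm\textbf{C-1}}, inequality \eqref{WSI} holds with
\[
K_0=\frac{C_1}{n}\,\frac{\big(\int_{B\cap E}\omega\,dy\big)^{1-1/n}}{\int_{B\cap E}\omega^{1-1/n}\,dy}.
\]
\end{itemize}
In both cases \eqref{WSI} extends, with right hand side $K_0V_\sigma(u,E)$, to all $u\in BV_{\rm loc}(E)$
such that the sets $\{|u|>\lambda\}$, $\lambda>0$, have finite $\sigma$-measure.
\end{theorem}

Some decay is needed in the last assertion, since constants have zero variation.

The idea of the proof is as follows. We represent the densities $|u|^q\omega$ and $v$ as the laws of two
explicit triangular maps $X,Y$ on the unit cube. By \eqref{cone}, the triangular map $X+tY$ takes values
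in $E$. Substituting it into an integral over $E$ can only decrease that integral, and nothing is lost at
$t=0$. The derivative of this inequality at $t=0$ is the estimate we need. Only the diagonal derivatives
$\partial_iX_i$ and $\partial_iY_i$ occur, and these are derivatives of monotone functions of one variable.
The boundary of $E$ never appears.

The ingredients have well-known precedents. Triangular maps are due to Rosenblatt \cite{Rosenblatt} and
Knothe \cite{Knothe}, and Gromov \cite{Gromov} used them to prove the isoperimetric inequality. The
parametrization of two densities by their quantiles comes from the standard proof of the one-dimensional
Pr\'ekopa--Leindler inequality, see Gardner \cite{Gardner}. Sharp Sobolev inequalities were obtained by
differentiating Brunn--Minkowski type inequalities by Bobkov and Ledoux \cite{BL}, by Bolley,
Cordero-Erausquin, Fujita, Gentil and Guillin \cite{BCFGG}, and on cones by Zugmeyer \cite{Zugmeyer}. The
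choice of the two densities and the use of the AM-GM and H\"older inequalities are those of
\cite{CNV,BGK}. Our contribution is to differentiate the substitution inequality itself, along the fixed
pair $X,Y$. This avoids the integration by parts, which would remain if Brenier's map were merely replaced
by Knothe's. It also avoids the infimal convolutions of \cite{BCFGG}, and it accommodates two different
nonsmooth weights without any approximation.

Section \ref{sec:proof} contains the complete proofs of Theorems \ref{thm1} and \ref{thm2}. In Section
\ref{sec:final}, which is not needed for them, we show that \eqref{M} cannot be dropped and comment on the
constants.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}

We first put the two structural conditions in a common form. Set
\[
(A,k)=(\tilde C_0,h)\ \text{ under \textbf{C-0}},\qquad (A,k)=(C_1/n,1)\ \text{ under \textbf{C-1}}.
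\]
For a.e. $x\in E$, all $y\in E$ and all $d_1,\dots,d_n>0$ we have
\begin{equation}\label{amgm}
\frac{k(y)}{h(x)}\,(d_1\cdots d_n)^{1/N}\le A\Big(\ell+\sum_{i=1}^n d_i\Big),
\qquad\text{where }\ell=\frac{\nabla\rho(x)}{\rho(x)}\cdot y\ge0.
\end{equation}
Indeed, under \textbf{C-0} the AM-GM inequality bounds the left hand side by
\[
(C_0\ell)^{1-n/N}(d_1\cdots d_n)^{1/N}\le\Big(1-\frac nN\Big)C_0\ell+\frac1N\sum_{i=1}^n d_i,
\]
also when $N=\infty$. Under \textbf{C-1} it gives the bound $\frac{C_1}{n}\sum_i d_i$. Inequality
\eqref{amgm} is the scalar counterpart of \cite[Lemma 2.1]{BGK}.

\subsection{Triangular maps}

Let $Q=(0,1)^n$. We call a Borel map $S:Q\to\R^n$ \emph{triangular} if each component $S_i$ depends only on
$s_1,\dots,s_i$ and is nondecreasing in $s_i$. Monotone functions are differentiable a.e., so by Fubini's
theorem the derivatives $\partial_iS_i\in[0,\infty)$ exist a.e. in $Q$. We put
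\[
J_S=\partial_1S_1\cdots\partial_nS_n.
\]
The next lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{lem:triangular}
Let $\psi$ denote an arbitrary Borel function from $\R^n$ to $[0,\infty]$.
\begin{itemize}
\item[{\rm(i)}] Every triangular map $S$ satisfies
$\displaystyle\int_Q\psi(S)\,J_S\,ds\le\int_{\R^n}\psi\,dx$.
\item[{\rm(ii)}] For every Borel probability density $f$ on $\R^n$ there is a triangular map $X$ with law
$f\,dx$, that is, $\int_Q\psi(X)\,ds=\int_{\R^n}\psi f\,dx$ for all $\psi$, and with $f(X)J_X=1$ a.e. in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Both parts go by induction on $n\ge1$. We write $s=(\bar s,s_n)$, $S=(\bar S,S_n)$ and
$\bar\psi(\bar x)=\int_\R\psi(\bar x,r)\,dr$.

(i) Let $n=1$. Since $\int_a^bS'\,ds\le S(b)-S(a)$, the claim holds for indicators of open intervals. It
passes to open sets by additivity, to Borel sets by outer regularity, and to all $\psi$ by monotone
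convergence. For $n>1$, the one-dimensional case in the variable $s_n$ bounds the left hand side by
$\int\bar\psi(\bar S)J_{\bar S}\,d\bar s$, and the induction hypothesis applies.

(ii) Let $n=1$. Put $F(r)=\int_{-\infty}^rf$ and $X(s)=\min\{r:F(r)\ge s\}$. Then $X(s)\le r$ if and only
if $s\le F(r)$, so $X$ has law $f\,dx$. In particular, for a.e. $s$ the point $X(s)$ lies outside the null
set where $F'=f$ fails. Differentiating $F(X(s))=s$ gives $f(X)X'=1$ a.e.

For $n>1$, let $\bar X$ be the map given by induction for the marginal $\bar f$. For a.e. $\bar s$ we have
$0<\bar f(\bar X(\bar s))<\infty$, and we let $X_n(\bar s,\cdot)$ be the one-dimensional map of the density
$f(\bar X(\bar s),\cdot)/\bar f(\bar X(\bar s))$. For the other $\bar s$ we put $X_n=0$. The explicit
formula shows that $X=(\bar X,X_n)$ is Borel. By Fubini's theorem it has law $f\,dx$, and a.e.
\[
J_X=J_{\bar X}\,\partial_nX_n=\frac1{\bar f(\bar X)}\cdot\frac{\bar f(\bar X)}{f(X)}=\frac1{f(X)}.
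\qedhere
\]
\end{proof}

\subsection{The main estimate}

Let
\[
\gamma=q\Big(1-\frac1N\Big)=q\Big(\frac1{p'}+\frac1q\Big)\ge1.
\]
For a probability density $v$ on $E$, let $m(v)$ be the norm of $y\mapsto|y|$ in $L^{p'}(E,v\,dy)$.

\begin{proposition}\label{prop:main}
Let $p\ge1$, and assume \eqref{M} together with {\rm\textbf{C-0}} or {\rm\textbf{C-1}}. Let $v$ be a Borel
probability density on $E$ with bounded support. Then every $u\in C_0^\infty(\R^n)$ with
$\int_E|u|^q\omega\,dx=1$ satisfies
\begin{equation}\label{main}
\int_Ev^{1-1/N}k\,dy\le A\,\gamma\,m(v)\Big(\int_E|\nabla u|^p\sigma\,dx\Big)^{1/p}.
\end{equation}
\end{proposition}

\begin{proof}
Extend $\omega,\sigma,\rho,v$ by zero outside $E$. Put $f=|u|^q\omega$ and $w=|u|^\gamma$. The function $w$
is bounded and Lipschitz on $\R^n$, and smooth where $u\ne0$. Let $X$ and $Y$ be the maps of Lemma
\ref{lem:triangular}/(ii) for $f$ and $v$. In view of their laws, $Y$ is essentially bounded, and the
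following hold a.e. in $Q$: $X,Y\in E$, $u(X)\neq0$, $\rho$ is differentiable at $X$, and \eqref{amgm} is
valid with $x=X$. Also, for every Borel $\psi\ge0$,
\begin{equation}\label{law}
\int_Q\frac{\psi(X)}{f(X)}\,ds=\int_{\{f>0\}}\psi\,dx.
\end{equation}
In particular $\rho(X)/f(X)\in L^1(Q)$, because $\rho\le\omega+\sigma$ and $\{f>0\}$ is bounded.

Since $f(X)J_X=v(Y)J_Y=1$, the ratios $d_i=\partial_iY_i/\partial_iX_i$ are positive and finite a.e. For
$t>0$ the map $X+tY$ is triangular, and
\begin{equation}\label{jac}
d_1\cdots d_n=\frac{f(X)}{v(Y)},\qquad J_{X+tY}=\frac1{f(X)}\prod_{i=1}^n(1+td_i).
\end{equation}
Apply Lemma \ref{lem:triangular}/(i) to $S=X+tY$ and $\psi=w\rho$. As $w\rho$ vanishes where $f$ does,
\eqref{law} gives
\[
\int_Q\frac{(w\rho)(X+tY)}{f(X)}\prod_{i=1}^n(1+td_i)\,ds\le\int_Ew\rho\,dx
=\int_Q\frac{(w\rho)(X)}{f(X)}\,ds.
\]
Subtract the finite quantity $\int_Qw(X+tY)\rho(X)/f(X)\,ds$ from both sides and divide by $t$:
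\[
\int_Q\frac{w(X+tY)}{f(X)}\cdot\frac{\rho(X+tY)\prod_i(1+td_i)-\rho(X)}{t}\,ds
\le\int_Q\frac{w(X)-w(X+tY)}{t}\cdot\frac{\rho(X)}{f(X)}\,ds.
\]
The left integrand is nonnegative by \eqref{cone} and \eqref{M}. The right integrand is dominated by a
constant multiple of $\rho(X)/f(X)$. Letting $t\to0^+$, with Fatou's lemma on the left and dominated
convergence on the right, we obtain
\begin{equation}\label{key}
\int_Q\frac{w\rho}{f}(X)\,\Big(\frac{\nabla\rho(X)}{\rho(X)}\cdot Y+\sum_{i=1}^nd_i\Big)\,ds
\le\int_Q\frac{|\nabla w|\,\rho}{f}(X)\,|Y|\,ds.
\end{equation}

It remains to estimate the two sides. On $\{f>0\}$ the definitions give
\[
\frac{w\rho}{f}=h\,f^{-1/N},\qquad
\frac{|\nabla w|\,\rho}{f}=\gamma\Big(\frac{|\nabla u|^p\sigma}{f}\Big)^{1/p}.
\]
By the first identity, \eqref{amgm} and \eqref{jac}, the left hand side of \eqref{key} is at least
\[
\frac1A\int_Qk(Y)\,v(Y)^{-1/N}\,ds=\frac1A\int_Ev^{1-1/N}k\,dy.
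\]
By the second identity, H\"older's inequality and \eqref{law}, the right hand side is at most
\[
\gamma\,\|Y\|_{L^{p'}(Q)}\Big(\int_E|\nabla u|^p\sigma\,dx\Big)^{1/p}.
\]
Since $\|Y\|_{L^{p'}(Q)}=m(v)$, this proves \eqref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We may assume that $u$ does not vanish identically on $E$, and then that $\int_E|u|^q\omega\,dx=1$. Apply
\eqref{main} to the restriction to $E$ of any $v\in\mathcal V$, divide by the left hand side, and take the
infimum over $v$. The two values of $(A,k)$ give (i) and (ii). \qed

\subsection{Proof of Theorem \ref{thm2}}

Now $\gamma=1$ and $\omega^{1-1/N}h=\rho=\sigma$. Take $v=\omega\,\mathbf 1_{B\cap E}/\int_{B\cap E}\omega$.
Then $m(v)=1$, and \eqref{main} is exactly (i) or (ii).

For the last assertion, let $V_\sigma(u,E)<\infty$. The truncations $\min\{(|u|-1/j)_+,j\}$ do not increase
the variation, so by monotone convergence we may assume that $u$ is bounded and $\sigma$-integrable.
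Multiplication by a standard cutoff at radius $j$ then increases the variation by at most $O(1/j)$. By
Fatou's lemma we may therefore also assume that $u$ has bounded support.

Extend $u$ by zero, take $0\le\eta\in C_0^\infty(E)$ with integral one, and set
\[
u_\varepsilon(x)=\int u(x+\varepsilon z)\,\eta(z)\,dz.
\]
Then $u_\varepsilon\in C_0^\infty(\R^n)$ and $u_\varepsilon\to u$ a.e. For $x\in E$ this average involves
only a compact subset of $x+E\subseteq E$, on which $\sigma\ge\sigma(x)$ by \eqref{M}. Hence
\[
\sigma(x)\,|\nabla u_\varepsilon(x)|\le
\int_E\varepsilon^{-n}\eta\Big(\frac{y-x}{\varepsilon}\Big)\,\sigma(y)\,d|Du|(y),
\]
so that $\int_E|\nabla u_\varepsilon|\,\sigma\,dx\le V_\sigma(u,E)$. We conclude by applying \eqref{WSI} to
$u_\varepsilon$ and using Fatou's lemma. \qed

\section{Final comments}\label{sec:final}

\subsection{Necessity of condition \eqref{M}}

An inequality for the a.e. gradient does not detect a factor of Cantor type. This has the following
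consequence.

\begin{proposition}\label{prop:cantor}
Each of the parts {\rm(i)} and {\rm(ii)} of Theorems \ref{thm1} and \ref{thm2} is false without \eqref{M},
even for homogeneous weights satisfying all the hypotheses stated in \cite{BGK}.
\end{proposition}

\begin{proof}
Let $E=\{x_1>0\}$ and $1\le p<n$. For (i) start from $\omega=\sigma=x_1$, for which $N=n+1$ and
\textbf{C-0} holds with $C_0=1$. For (ii) start from $\omega=\sigma=1$, for which $N=n$ and \textbf{C-1}
holds with $C_1=1$. In both cases $q>p$.

Let $c$ be the Cantor function, extended by $0$ on $(-\infty,0]$ and by $1$ on $[1,\infty)$. For a unit
vector $e\in E$ and $0<\delta<1$ put
\[
\chi_{e,\delta}(x)=c\Big(2-\frac1\delta\Big|\frac{x}{|x|}-e\Big|\Big),\qquad x\in E.
\]
This function is continuous, homogeneous of degree zero, and locally constant off a closed null set. It
equals $1$ where $|x/|x|-e|\le\delta$ and vanishes where $|x/|x|-e|\ge2\delta$.

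Fix $e$ and a function $u\in C_0^\infty(E)$, supported in a small ball about $e$, with $u(e)\ne0$. Fix also
a function $\chi_0=\chi_{e_0,\delta_0}$ that vanishes on the support of $u$. Define
\[
W_\delta=\delta^n+\chi_{e,\delta}+\chi_0,\qquad
\omega_\delta=W_\delta^q\,\omega,\qquad \sigma_\delta=W_\delta^p\,\sigma.
\]
The new weights are positive, continuous, locally integrable in $\overline E$ and differentiable a.e. They
have the same degrees of homogeneity as the old ones, the same $h$, and a.e. the same $\nabla\rho/\rho$.
Thus they satisfy \textbf{C-0} or \textbf{C-1} with the same constant.

The constant $K_0$ of Theorem \ref{thm1} is therefore independent of $\delta$. That of Theorem \ref{thm2} is
bounded as $\delta\to0$, because $\chi_0\le W_\delta\le3$. On the other hand, for small $\delta$,
\[
\int_E|u|^q\omega_\delta\,dx\ge a\,\delta^{n-1},\qquad
\int_E|\nabla u|^p\sigma_\delta\,dx\le b\,\delta^{n-1},
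\]
with $a,b>0$ independent of $\delta$. Since $q>p$, inequality \eqref{WSI} fails when $\delta$ is small
enough.
\end{proof}

\subsection{The constants}

Suppose that $n<N<\infty$. In the proof of \eqref{amgm} one may apply the AM-GM inequality to $\ell/(N-n)$
in place of $C_0\ell$. This replaces $\tilde C_0$ in both theorems by
\[
\frac1N\big((N-n)C_0\big)^{1-n/N},
\]
which is smaller unless $C_0=1/(N-n)$. For $p>1$ and $C^1$ weights, this dependence on $C_0$ is already
contained in \cite[Theorem 1.1]{BDK}. Infima of the type appearing in Theorem \ref{thm1} have been evaluated
by Pagliarin and Simonov \cite{PS}. The description of the equality cases is a separate result,
\cite[Theorem 1.3]{BGK}, which we have not reproved here.

\end{document}
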